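\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\SX}{\mathbb X}
\newcommand{\ST}{\mathbb T}
\newcommand{\SN}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\be}{\mathbf e}
\newcommand{\bone}{\mathbf 1}
\newcommand{\Lch}{\mathbf L^{\rm ch}}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\wn}[1]{\|#1\|_{\mathbb A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Lebesgue inequalities in the uniform norm]{Lebesgue inequalities for greedy algorithms in the uniform norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a greedy algorithm attains the best $m$-term trigonometric error of every continuous function in the uniform norm, up to a constant, with $O(m^{3/2+\e})$ terms. The bounds depend neither on the smoothness of the function nor on the number of variables. For Chebyshev thresholding we find the exact order of the Lebesgue parameter after any number of steps, which shows that this algorithm needs exponentially many terms. No other basis of $C(\ST)$ reduces this number to a subexponential one.
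\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an infinite compact abelian group, for instance $\ST^d$ or the Cantor group, with normalized Haar measure and with dual group $\Gamma$, written additively. For a finite set $A\subset\Gamma$ let $\cT(A)$ be the span of the characters in $A$, and let $P_A$ be the Fourier projection onto $\cT(A)$. For $f\in C(G)$ we write
\[
d_p(f,A)=\inf_{g\in\cT(A)}\|f-g\|_p,\qquad
\sigma_m(f)=\inf_{|B|\le m}d_\infty(f,B).
\]
Given $t\in(0,1]$, a set $A$ is \emph{$t$-greedy for $f$ of order $m$} if $|A|=m$ and
\[
\min_{\ga\in A}|\hat f(\ga)|\ge t\max_{\ga\notin A}|\hat f(\ga)|.
\]
When $t=1$ we call it a greedy set.

A basic problem of sparse approximation is to select, by a greedy rule, a small set $A$ that satisfies a \emph{Lebesgue-type inequality}
\begin{equation}\label{leb}
d_\infty(f,A)\le C\,\sigma_m(f),
\end{equation}
where $C$ is independent of $f$ and $m$; see \cite{T14}. Thresholding does not achieve this in $m$ steps. On $\ST$ its error can be of order $\sqrt m\,\sigma_m(f)$ \cite{T98}. Bern\'a, Blasco, Garrig\'os, Hern\'andez and Oikhberg \cite[\S4.3]{BBGHO} proved that the same loss occurs for the \emph{Chebyshev Thresholding Greedy Algorithm} (CTGA) of \cite{DKK}, which takes the best approximation with spectrum in a greedy set.

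In $L^p$, $2\le p<\infty$, the Weak Chebyshev Greedy Algorithm (WCGA) of \cite{T01} does much better. Temlyakov \cite{T14} showed that it gives the $L^p(\ST^d)$ analogue of \eqref{leb} after $C(t,p,d)\,m\log(m+1)$ steps; see also \cite{DGHKT}. This theory rests on uniform smoothness, which $C(G)$ lacks. The usual way to reach the uniform norm is to replace $f$ by a polynomial of degree $N$ and to work in $L^p$ with $p\approx\log N$; see \cite{DKT,T05}. The number of terms then depends on $N$ and on $d$. To our knowledge, \eqref{leb} was not known for any greedy algorithm with $|A|$ bounded in terms of $m$ alone. In this paper we obtain it with $|A|\lesssim m^{3/2+\e}$, and we determine how far thresholding is from such a result.

Fix $t\in(0,1]$. A \emph{$p$-step} is one iteration of the WCGA in $L^p$, $2\le p<\infty$. Starting from a finite set $A$, let $g$ be the best $L^p$ approximation to $f$ from $\cT(A)$, and put $F=|f-g|^{p-2}(f-g)$. The step adds to $A$ any character $\ga$ with $|\hat F(\ga)|\ge t\max|\hat F|$. If $f=g$, it leaves $A$ unchanged. Given integers $m,k,n\ge1$, put
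\[
a_i=\frac{2^{k-1}+2^{i-1}-1}{2^k-1},\qquad p_i=2\lceil m^{a_i}\rceil,\qquad 1\le i\le k.
\]
Thus $a_1=\theta_k:=2^{k-1}/(2^k-1)$ and $p_k=2m$. Our algorithm is the following.
\begin{itemize}
\item[a)] Start from a $t$-greedy set for $f$ of order $m$.
\item[b)] For $i=1,\dots,k$ in turn, perform $n$ consecutive $p_i$-steps.
\item[c)] Return a best uniform approximation $\mathfrak G(f)$ to $f$ with spectrum in the final set.
\end{itemize}
The polynomial $\mathfrak G(f)$ has at most $m+kn$ terms. Our main result reads as follows.

\begin{theorem}\label{th1}
For $k\ge1$ and $t\in(0,1]$ there is a constant $C_{k,t}$ such that, if $n\ge C_{k,t}\,m^{1+\theta_k}\log^4(m+1)$, then every realization of the algorithm satisfies
\[
\|f-\mathfrak G(f)\|_\infty\le 7\cdot10^{k-1}\,\sigma_m(f),\qquad\forall\,f\in C(G).
\]
When $k=1$ it suffices that $n\ge16\,t^{-4}m^2$. The constants do not depend on $G$.

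In particular, since $\theta_k\to1/2$, for each $\e>0$ the inequality \eqref{leb} is attained with $C=C(\e)$ and $|A|\le C(\e,t)\,m^{3/2+\e}$.
\end{theorem}

Next we ask what happens if one simply continues thresholding. Let $\cB=\{\be_j\}_{j=1}^\infty$ be an \emph{M-basis} of a real or complex Banach space $\SX$. By this we mean a complete system with total biorthogonal functionals $\be_j^*$, such that $\|\be_j\|$ and $\|\be_j^*\|$ are bounded. We write $[A]$ for the span of $\{\be_j\}_{j\in A}$, and define greedy sets and $\sigma_m$ as above. For $n\ge m$, let $\Lch_{m,n}$ be the smallest constant such that
\[
\dist(x,[A])\le \Lch_{m,n}\,\sigma_m(x)
\]
for all $x\in\SX$ and all greedy sets $A$ for $x$ of order $n$. This number does not increase with $n$. The case $n=m$ is the Chebyshevian Lebesgue parameter studied in \cite{BBGHO}. Our second result extends their estimate $\Lch_{m,m}\approx\sqrt m$ in $C(\ST)$ to every number of steps.

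\begin{theorem}\label{th2}
For the trigonometric system in $C(\ST)$ and all $2\le m\le n$,
\begin{equation}\label{exact}
\Lch_{m,n}\approx 1+\Big(\frac m{\log n}\,\log\Big(2+\frac m{\log n}\Big)\Big)^{1/2},
\end{equation}
with absolute constants. Moreover, $\Lch_{m,n}\ge2$ always, and for each $\e>0$ there is $C_\e$ such that $\Lch_{m,n}\le2+\e$ when $n\ge C_\e^{\,m}$. The upper bounds hold in every $C(G)$.
\end{theorem}

So the CTGA satisfies \eqref{leb} exactly when it is given $e^{cm}$ steps, and any polynomial number of steps still leaves a loss of order $\sqrt m$. Our third result shows that a change of basis cannot remove the exponential.

\begin{theorem}\label{th3}
Let $\cB$ be an M-basis of an $\mathcal L_\infty$-space $\SX$, and suppose that $\sup_m\Lch_{m,\phi(m)}<\infty$ for some integers $\phi(m)\ge m$. Then either $\cB$ is equivalent to the canonical basis of $c_0$, or
\[
\limsup_{m\to\infty}\frac{\log\phi(m)}m>0.
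\]
In particular, the second alternative holds for every such basis of $C(\ST)$ or $C[0,1]$.
\end{theorem}

The case $\phi(m)=m$ was known. Bases with $\sup_m\Lch_{m,m}<\infty$ are quasi-greedy \cite{B,BL}, and Dilworth, Kalton and Kutzarova \cite[\S8]{DKK} proved that $c_0$ is the only $\mathcal L_\infty$-space with a quasi-greedy basis.

\begin{Remark}
We do not know whether the exponent $3/2$ in Theorem \ref{th1} is optimal, nor whether some greedy algorithm attains \eqref{leb} with $O(m)$ terms. For $k\ge2$ the proof depends on a decomposition of sparse polynomials, Proposition \ref{split}, which improves on Parseval's identity only when $p$ exceeds $\sqrt m$. The same threshold appears in Sanyal's bound \cite{Sa} for the Fourier dimension of sparse Boolean functions.
\end{Remark}

The paper is organized as follows. Section 2 contains a transfer principle from $L^p$ to the uniform norm, the decomposition just mentioned, and two auxiliary facts. In Section 3 we prove Theorem \ref{th1}, the upper bounds in Theorem \ref{th2}, and Theorem \ref{th3}. The examples in Section 4 give the lower bounds in Theorem \ref{th2}.

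\section{Preliminary results}

We write $\wn h=\sum_\ga|\hat h(\ga)|$, $\langle f,g\rangle=\int f\bar g$, and $jB=B+\dots+B$ with $j$ summands. We shall twice use Bernstein's inequality in the form
\begin{equation}\label{bern}
|P'(0)|\le \frac{\deg P}{a}\,\max_{[-a,a]}|P|
\end{equation}
for algebraic polynomials $P$.

Kernels of de la Vall\'ee-Poussin type for arbitrary finite spectra were constructed in \cite{BP,Bo,KKT}. The next lemma is a version of these results, based on the familiar device of taking powers of a polynomial. What matters for us is that the kernel is bounded in $L^{p'}$, and not only in $L^1$.

\begin{lemma}\label{kernel}
Let $B\subset\Gamma$ be finite and nonempty, $j\in\SN$, $p=2j$ and $D=|jB|^{1/p}$. There is a trigonometric polynomial $K$ such that
\[
\hat K=1\ \text{ on }B,\qquad \|K\|_{p'}\le D,\qquad|\supp\hat K|\le|jB|^2.
\]
In particular, $|\hat K|\le D$ and $\|K*u\|_\infty\le D\|u\|_p\le D\|u\|_\infty$ for $u\in C(G)$.
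\end{lemma}

\begin{proof}
If $h\in\cT(B)$, then $h^j\in\cT(jB)$. Hence $|h(0)|^j\le|jB|^{1/2}\|h^j\|_2$, that is, $|h(0)|\le D\|h\|_p$. Let $h_0$ minimize $\|h\|_p$ among the $h\in\cT(B)$ with $h(0)=1$, and put
\[
k_0=\|h_0\|_p^{-p}\,h_0^{\,j-1}\,\overline{h_0}^{\,j}.
\]
By minimality, $\int hk_0=0$ whenever $h\in\cT(B)$ and $h(0)=0$. Since $\int h_0k_0=1$, we get $\int hk_0=h(0)$ for all $h\in\cT(B)$. Therefore $K(x)=k_0(-x)$ satisfies $\hat K=1$ on $B$. Also $\|K\|_{p'}=1/\|h_0\|_p\le D$, and the spectrum of $K$ lies in $jB-(j-1)B$.
\end{proof}

When $|B|=m$ we have
\begin{equation}\label{count}
|jB|\le\binom{m+j-1}{j}\le\min\Big\{\big(e(1+\tfrac mj)\big)^j,\ \big(e(1+\tfrac jm)\big)^m\Big\}.
\end{equation}

The following transfer principle holds for every set $A$, whatever its size. The kernel in its proof depends on the unknown optimal spectrum, but the algorithm never needs to compute it.

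\begin{proposition}\label{transfer}
For all $f\in C(G)$, $m\in\SN$ and finite $A\subset\Gamma$,
\[
d_\infty(f,A)\le3\,\sigma_m(f)+2\,d_{2m}(f,A).
\]
\end{proposition}

\begin{proof}
Write $f=y+z$ with $z\in\cT(B)$ and $|B|=m$. Take $K$ from Lemma \ref{kernel} with $j=m$. Then $D\le2$, because $|mB|\le4^m$. If $g\in\cT(A)$, then $K*g\in\cT(A)$, and $K*z=z$ gives
\[
f-K*g=(y-K*y)+K*(f-g).
\]
The uniform norm of the right side is at most $3\|y\|_\infty+2\|f-g\|_{2m}$.
\end{proof}

A finite set $S\subset\Gamma$ is \emph{dissociated} if the relation $\sum_{\ga\in S}\e_\ga\ga=0$, with $\e_\ga\in\{-1,0,1\}$, forces all $\e_\ga$ to vanish. In the next proof we isolate the linear term of a Riesz product, as in Mela's work \cite{Me}.

\begin{lemma}\label{diss}
Let $h$ be a trigonometric polynomial with at most $N$ terms, $N\ge2$, and let $p\ge2$. If $S$ is dissociated and $|S|\le p$, then
\[
\sum_{\ga\in S}|\hat h(\ga)|\le36\,(\log N)\,\|h\|_p.
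\]
\end{lemma}

\begin{proof}
Assume $\|h\|_p=1$, so that $\wn h\le\sqrt N$. Choose unimodular numbers $\omega_\ga$ with $\hat h(\ga)=\omega_\ga|\hat h(\ga)|$. For $|\zeta|=1$ and $s\in[-1,1]$ put
\[
R_s=\prod_{\ga\in S}\big(1+s\operatorname{Re}(\zeta\omega_\ga\ga)\big),\qquad P_\zeta(s)=\int hR_s .
\]
We have $0\le R_s\le2^p$, and $\int R_s=1$ because $S$ is dissociated. Thus $\|R_s\|_{p'}\le2$, and $|P_\zeta|\le2$ on $[-1,1]$.

Expand the product, and replace $s$ and each $\zeta\omega_\ga$ by $1$. This yields the probability density $\prod_{\ga\in S}(1+\operatorname{Re}\ga)$, whose Fourier coefficients are at most $1$. It follows that the moduli of the coefficients of the polynomial $P_\zeta$ add up to at most $\wn h\le\sqrt N$. So the Taylor polynomial of $P_\zeta$ of degree $d=\lceil\log_2N\rceil$ is bounded by $2+2^{-d}\sqrt N\le3$ on $[-\frac12,\frac12]$. By \eqref{bern}, $|P_\zeta'(0)|\le6d\le18\log N$. Finally,
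\[
P_\zeta'(0)=\frac12\sum_{\ga\in S}\big(\bar\zeta\,|\hat h(\ga)|+\zeta\,\omega_\ga\hat h(-\ga)\big).
\]
Multiply by $\zeta$ and average over the unit circle to conclude.
\end{proof}

We combine the two lemmas through a splitting that is standard in additive combinatorics: a set is a union of large dissociated sets and a remainder of small dimension.

\begin{proposition}\label{split}
Let $A,E\subset\Gamma$ be disjoint, with $|E|\le m$ and $|A\cup E|\le N$, where $N\ge2$. Let $p\ge2$ be an even integer. Every $h\in\cT(A\cup E)$ can be written as $h=v+u+w$, where $u\in\cT(A)$, $w\in\cT(E)$, and
\[
\|v\|_\infty\le3\|h\|_p,\qquad
\wn w\le144\,\frac mp\,\log(p+1)\,(\log N)\,\|h\|_p .
\]
\end{proposition}

\begin{proof}
Let $d=\lceil p/\log(p+1)\rceil\le p$. Remove dissociated subsets of cardinality $d$ from $E$, one at a time, for as long as this is possible. Call the remainder $E_0$. At most $m/d$ sets were removed, so Lemma \ref{diss} gives
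\begin{equation}\label{mass}
\sum_{\ga\in E\setminus E_0}|\hat h(\ga)|\le36\,\frac mp\,\log(p+1)\,(\log N)\,\|h\|_p .
\end{equation}
Let $S$ be a maximal dissociated subset of $E_0$. Then $|S|\le d-1<p/\log(p+1)$. By maximality, each element of $E_0$ is a combination of elements of $S$ with coefficients in $\{-1,0,1\}$. With $j=p/2$ we obtain
\[
|jE_0|\le(2j+1)^{|S|}\le e^p .
\]
Lemma \ref{kernel} provides $K$ with $\hat K=1$ on $E_0$ and $\|K\|_{p'}\le3$; if $E_0$ is empty we take $K=0$. Put $v=K*h$, $u=P_A(h-v)$ and $w=P_E(h-v)$. Then $\|v\|_\infty\le3\|h\|_p$. Moreover, $\hat w$ vanishes on $E_0$ and $|\hat w|\le4|\hat h|$, so \eqref{mass} gives the bound for $w$.
\end{proof}

The next lemma is the standard convergence estimate for the WCGA \cite{T01}. We include its proof because we need the dependence on $p$.

\begin{lemma}\label{wcga}
Let $2\le p<\infty$ and $\sigma,V>0$. Suppose that $f=y+u+w$, with $\|y\|_p\le\sigma$, $u\in\cT(A)$ and $\wn w\le V\sigma$. If $A'$ is obtained from $A$ by $n\ge2pV^2/t^2$ consecutive $p$-steps, then $d_p(f,A')\le2\sigma$.
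\end{lemma}

\begin{proof}
Let $r_l$ be the residual after $l$ steps, and write $\|r_l\|_p=(1+\delta_l)\sigma$. The numbers $\delta_l$ do not increase, so we may assume that $\delta_n>0$. The function $\Phi=|r_l|^{p-2}r_l/\|r_l\|_p^{p-1}$ has norm one in $L^{p'}$ and is orthogonal to all the characters selected so far. Hence
\[
\|r_l\|_p=\langle f,\Phi\rangle\le\sigma+V\sigma\max|\hat\Phi|.
\]
The next character $\ga$ therefore satisfies $\rho:=|\hat\Phi(\ga)|\ge t\delta_l/V$.

By H\"older's inequality, the function $s\mapsto\|r_l-sv\|_p^2$ has second derivative at most $2(p-1)\|v\|_p^2$. Thus
\[
\|r_l-v\|_p^2\le\|r_l\|_p^2-2\|r_l\|_p\operatorname{Re}\langle v,\Phi\rangle+(p-1)\|v\|_p^2 .
\]
Optimizing over the multiples $v$ of $\ga$, we get $\|r_{l+1}\|_p\le\|r_l\|_p(1-\rho^2/(2p))$. Consequently $\delta_{l+1}\le\delta_l-c\,\delta_l^2$, where $c=t^2/(2pV^2)$. Then $1/\delta_{l+1}\ge1/\delta_l+c$, and so $\delta_n\le1/(cn)\le1$.
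\end{proof}

The last lemma allows us to work with M-bases that are not norming. A similar separation property is used in \cite{BL}.

\begin{lemma}\label{sep}
Let $\cB$ be an M-basis. There is an infinite set $I\subset\SN$ such that $\{\be_j\}_{j\in I}$ is a basic sequence. For every such $I$ there is $\kappa\in(0,1)$ with the following property. For each finite $\Lambda\subset\SN$ there is $j_0>\max\Lambda$ such that
\[
\|u+v\|\ge\kappa\max\{\|u\|,\|v\|\},\qquad u\in[\Lambda],\quad v\in[I\cap[j_0,\infty)].
\]
\end{lemma}

\begin{proof}
By totality, $0$ is the only possible weak cluster point of $\{\be_j\}$. So the Kadec--Pe\l czy\'nski criterion \cite[Theorem 1.5.6]{AK} gives a basic subsequence.

Let $K_b$ be the basis constant of $\{\be_j\}_{j\in I}$. Suppose that a unit vector $u$ is at distance less than $\eta$ from every tail span of this sequence. Pick $v_1,v_2$ with successive finite supports in $I$ and $\|u-v_i\|<\eta$. Then
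\[
1-\eta\le\|v_1\|\le K_b\|v_1-v_2\|\le2K_b\eta,
\]
so $\eta\ge1/(2K_b+1)$. By compactness of the unit sphere of $[\Lambda]$, we have $\|u+v\|\ge\|u\|/(2K_b+2)$ for all $u,v$ as in the statement, once $j_0$ is large. The triangle inequality now gives the result with $\kappa=1/(2K_b+3)$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{th1}}

Let $A_0$ be the initial $t$-greedy set, and let $A_i$ be the set obtained after the $p_i$-steps. Fix $\sigma>\sigma_m(f)$, and write $f=y+z$ with $z\in\cT(B)$, $|B|=m$ and $\|y\|_\infty\le\sigma$. We shall prove by induction that
\begin{equation}\label{ind}
d_{p_i}(f,A_i)\le\lambda_i\sigma,\qquad\lambda_i=2\cdot10^{i-1},\qquad1\le i\le k.
\end{equation}

We have $|B\setminus A_0|=|A_0\setminus B|$, and $\hat f=\hat y$ outside $B$. Hence Parseval's identity gives
\[
\wn{P_{B\setminus A_0}z}\le\sum_{B\setminus A_0}|\hat f|+\sum_B|\hat y|
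\le\frac1t\sum_{A_0\setminus B}|\hat y|+\sum_B|\hat y|\le\frac{2\sqrt m}t\,\sigma .
\]
Apply Lemma \ref{wcga} to $f=y+P_{A_0}z+P_{B\setminus A_0}z$. It gives \eqref{ind} for $i=1$, provided that
\begin{equation}\label{cond1}
n\ge8\,t^{-4}p_1m .
\end{equation}
For $k=1$ this is the condition $n\ge16\,t^{-4}m^2$. In general it follows from $n\ge32\,t^{-4}m^{1+\theta_k}$.

Assume now \eqref{ind} for some $i<k$. Let $g\in\cT(A_i)$ be the best $L^{p_i}$ approximation to $f$, and put $h=z-g$. Then $\|h\|_{p_i}\le(\lambda_i+1)\sigma$. Since $n\ge m$, the number $N=(k+2)n$ bounds both $|A_i\cup B|$ and $p_i+1$. Proposition \ref{split}, with $A=A_i$ and $E=B\setminus A_i$, gives $h=v+u+w$. Therefore
\[
f=(y+v)+(g+u)+w,\qquad g+u\in\cT(A_i).
\]
Put $\sigma'=5\lambda_i\sigma$. Since $\lambda_i\ge2$, we have
\[
\|y+v\|_\infty\le(4+3\lambda_i)\sigma\le\sigma',\qquad
\wn w\le V\sigma',\quad\text{where } V=144\,\frac m{p_i}\log^2N .
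\]
By Lemma \ref{wcga}, $d_{p_{i+1}}(f,A_{i+1})\le2\sigma'=\lambda_{i+1}\sigma$ as soon as $n\ge2p_{i+1}V^2/t^2$.

The exponents satisfy $a_{i+1}-2a_i=\theta_k-1$, and $2m^{a_i}\le p_i\le4m^{a_i}$. Thus $p_{i+1}m^2/p_i^2\le m^{1+\theta_k}$, and it is enough to have
\begin{equation}\label{cond2}
n\ge2\cdot144^2\,t^{-2}\,m^{1+\theta_k}\log^4\big((k+2)n\big).
\end{equation}
Both \eqref{cond1} and \eqref{cond2} hold for all $n\ge C_{k,t}\,m^{1+\theta_k}\log^4(m+1)$ if $C_{k,t}$ is large enough. This proves \eqref{ind}.

Finally, $p_k=2m$, so Proposition \ref{transfer} gives
\[
\|f-\mathfrak G(f)\|_\infty=d_\infty(f,A_k)\le(3+2\lambda_k)\sigma\le7\cdot10^{k-1}\sigma .
\]
The sets $A_i$ do not depend on $\sigma$, and we may let $\sigma$ decrease to $\sigma_m(f)$. \qed

\begin{Remark}
One need not fix $m$ in advance. Run the algorithm for $m=1,2,4,\dots$ and accumulate the selected characters. For each $\e>0$ this produces a single sequence of characters whose first $N$ elements, for large $N$, approximate $f$ uniformly with error at most $C(\e)\,\sigma_{\lfloor cN^{2/3-\e}\rfloor}(f)$, where $c=c(\e,t)>0$.
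\end{Remark}

\subsection{Proof of the upper bounds in Theorem \ref{th2}}\label{upper}

Let $A$ be a greedy set for $f$ of order $n$. Write $f=y+z$ with $z\in\cT(B)$, $|B|=m$, and put $\sigma=\|y\|_\infty$. First,
\[
f-P_{A\cap B}f=y-P_By+P_{B\setminus A}f .
\]
Compare the coefficients on $B\setminus A$ with those on equally many elements of $A\setminus B$, and use Parseval's identity. This gives
\begin{equation}\label{triv}
\Lch_{m,n}\le1+2\sqrt m .
\end{equation}

Now let $n\ge2m$. Then $|A\setminus B|\ge n/2$, so that $|\hat f|\le\sigma\sqrt{2/n}$ outside $A$. Let $N_j=\binom{m+j-1}j$ and $D_j=N_j^{1/(2j)}$, and take $K$ from Lemma \ref{kernel}. We have
\[
f-P_A(K*f)=(y-K*y)+(I-P_A)(K*f),
\]
and $\wn K\le D_jN_j^2$. Consequently, for every $j\in\SN$,
\begin{equation}\label{gen}
\Lch_{m,n}\le1+D_j+D_jN_j^2\sqrt{2/n}.
\end{equation}
Take $j=Mm$ with $M$ a large integer. By \eqref{count},
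\[
N_j\le(e(M+1))^m,\qquad D_j\le(e(M+1))^{1/(2M)}.
\]
This shows that $\Lch_{m,n}\le2+\e$ for $n\ge C_\e^{\,m}$.

To prove the upper bound in \eqref{exact}, put
\begin{equation}\label{notation}
u=\frac m{\log n},\qquad\ell=\log(2+u),\qquad H=\frac{\log n}\ell .
\end{equation}
The right side of \eqref{exact} is $1+\sqrt{u\ell}=1+\sqrt{m/H}$. Suppose first that $u\ge1$. If $H<40$, then \eqref{triv} is enough. Otherwise let $j=\lfloor H/40\rfloor\ge H/80$. The function $s\mapsto s\log(e(1+m/s))$ is increasing, and $1+40u\ell\le41(2+u)^2$. Hence \eqref{count} gives
\[
\log N_j\le\frac H{40}\log\big(e(1+40u\ell)\big)\le\frac{7H\ell}{40}\le\frac14\log n .
\]
In particular $n\ge N_j^4\ge m^4\ge2m$. Now \eqref{gen} and \eqref{count} yield
\[
\Lch_{m,n}\le1+3D_j\lesssim1+\sqrt{m/H}.
\]
If $u<1$, then $\Lch_{m,n}\le\Lch_{m,\lfloor e^m\rfloor}\lesssim1$, by the case already proved. \qed

\subsection{Proof of Theorem \ref{th3}}

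Let $L=\sup_m\Lch_{m,\phi(m)}$, and let $c$ bound all the norms $\|\be_j\|$ and $\|\be_j^*\|$. Write $x^\#_n$ for the $n$-th largest of the numbers $|\be_j^*(x)|$, and put
\[
\psi(n)=\sup_{\|x\|\le1}x_n^\#.
\]
This function does not increase, and $\psi(n)\ge1/(cn)$. For a finite set $D\subset\SN$ and unimodular scalars $\e=(\e_j)$, let $\bone_{\e D}=\sum_{j\in D}\e_j\be_j$. We write $\bone_D$ when all $\e_j=1$, and $P_D$ for the coordinate projection.

\smallskip\noindent\emph{Step 1.} Let $I$ and $\kappa$ be as in Lemma \ref{sep}, and fix $m$. We claim that every $D\subset I$ with $|D|=m$ and $\min D$ large enough satisfies
\begin{equation}\label{star}
\psi(\phi(m))\,\|\bone_D\|\le2(L+2)/\kappa .
\end{equation}
Put $n=\phi(m)$ and $a=\psi(n)/2$. Choose $y$ with $\|y\|\le1$ and $y_n^\#\ge a$, and a greedy set $A$ for $y$ of order $n$. If $\min D$ is large, then $\|P_Dy\|\le1$ and Lemma \ref{sep} applies with $\Lambda=A$. The set $A$ is also greedy for $x=y-P_Dy+a\bone_D$, and $\sigma_m(x)\le1$. Thus
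\[
\kappa a\|\bone_D\|-2\le\dist(x,[A])\le L,
\]
which is \eqref{star}.

\smallskip\noindent\emph{Step 2.} Suppose that $\inf_n\psi(n)>0$. By \eqref{star} there is a constant $C$ such that $\|\bone_D\|\le C$ for all subsets $D$ of $I$ of any given size that lie far enough out. Given a finite set $E$ and signs $\e$, choose such a $D$ with $|D|=\phi(|E|)$, so far out that Lemma \ref{sep} applies with $\Lambda=E$. Then $D$ is a greedy set for $\bone_{\e E}+\bone_D$, and so
\[
\kappa\|\bone_{\e E}\|\le L\|\bone_D\|\le LC .
\]
By convexity, $\cB$ is equivalent to the canonical basis of $c_0$.

From now on we assume that $\psi(n)\to0$. By Goldstine's theorem, $\{\be_j^*\}$ is then weakly null. Every $\mathcal L_\infty$-space has the Dunford--Pettis property. Hence $x_j^*(x_j)\to0$ whenever $\{x_j\}$ is weakly Cauchy and $\{x_j^*\}$ is weakly null; see \cite{Di}. So $\{\be_j\}$ has no weakly Cauchy subsequence. By Rosenthal's $\ell_1$ theorem (due to Dor for complex scalars), we can choose $I$ and $b>0$ such that
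\[
\Big\|\sum_{j\in I}\beta_j\be_j\Big\|\ge b\sum_{j\in I}|\beta_j|
\]
for all finitely supported $(\beta_j)$. We keep this $I$ and its constant $\kappa$. Then \eqref{star} gives
\begin{equation}\label{decay}
\psi(\phi(m))\le C_1/m,\qquad m\in\SN .
\end{equation}
We assume that $\log\phi(m)=o(m)$, and seek a contradiction.

\smallskip\noindent\emph{Step 3.} Let $\lambda$ be an $\mathcal L_\infty$ constant of $\SX$, and put
\[
\delta=\frac{\kappa b}{2(L+1)(\lambda+1)},\qquad\tau=\frac{\delta^2}{2c^2}<1 .
\]
Fix $m$, and let $n=\phi(m)$ and $a=\psi(n)$. Choose $y$ with $\|y\|\le1$ and $y_n^\#\ge a/2$. The set $\Lambda=\{j:|\be_j^*(y)|\ge a/4\}$ is finite. Take $j_0$ from Lemma \ref{sep}, and $D\subset I\cap[j_0,\infty)$ with $|D|=m$.

There are a finite-dimensional space $F\supset[D]$ and an isomorphism $T$ of $F$ onto some $\ell_\infty^N$ with $\|Tu\|\le\|u\|\le\lambda\|Tu\|$. For $\e\in\{\pm1\}^D$ define $w_\e\in F$ as follows: $Tw_\e$ keeps the coordinates of $T\bone_{\e D}$ that have modulus greater than $\delta m$, and is zero elsewhere. Then
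\[
\|\bone_{\e D}-w_\e\|\le\lambda\delta m,\qquad\|Tw_\e\|\le cm .
\]

We claim that for each $\e$ there is an index $j(\e)$ with
\begin{equation}\label{big}
|\be^*_{j(\e)}(w_\e)|>\alpha:=\delta ma/8 .
\end{equation}
Suppose not, and consider $x=\delta m\,y-w_\e$. At least $n$ coefficients of $x$ have modulus $\ge3\alpha$, while those outside $\Lambda$ have modulus $<3\alpha$. So $\Lambda$ contains every greedy set for $x$ of order $n$. Also $\|x+\bone_{\e D}\|\le s:=(\lambda+1)\delta m$, and hence $\sigma_m(x)\le s$. It follows that
\[
\kappa bm-s\le\dist(x,[\Lambda])\le Ls .
\]
This is impossible, since $(L+1)s=\kappa bm/2$.

\smallskip\noindent\emph{Step 4.} Let $\mathcal E\subset\{\pm1\}^D$ be a maximal family such that $|\langle\e,\e'\rangle|\le\tau m$ for distinct members $\e,\e'$. By maximality and Hoeffding's inequality, $|\mathcal E|\ge\frac12e^{\tau^2m/2}$.

Fix a coordinate $i$ of $\ell_\infty^N$, and suppose that $(Tw_\e)_i\ne0$ for exactly $r$ members of $\mathcal E$. The vector $v=((T\be_j)_i)_{j\in D}$ has Euclidean norm at most $c\sqrt m$, and $|\langle\e,v\rangle|>\delta m$ for these $r$ members. Add them with suitable unimodular factors and apply the Cauchy--Schwarz inequality. We get
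\[
r\delta m\le c\sqrt m\,(rm+r^2\tau m)^{1/2},
\]
and so $r\le1/\tau$. Therefore, with $M=\lambda c/\tau$,
\begin{equation}\label{overlap}
\Big\|\sum_{\e\in\mathcal E}\beta_\e w_\e\Big\|\le Mm\qquad\text{whenever }|\beta_\e|\le1 .
\end{equation}

In particular, $\sum_{\e\in\mathcal E}|\be_j^*(w_\e)|\le cMm$ for each $j$. By \eqref{big}, a given index equals $j(\e)$ for at most $cMm/\alpha\le8c^2Mn/\delta$ members of $\mathcal E$. Put $\eta=\tau^2/4$. Since $n=e^{o(m)}$, for large $m$ the set $J=\{j(\e):\e\in\mathcal E\}$ has at least $2\lceil e^{\eta m}\rceil$ elements.

Now take independent random signs $\beta_\e$. For each $j\in J$, the $j$-th coefficient of $\sum\beta_\e w_\e$ has modulus greater than $\alpha$ with probability at least $1/2$. To see this, condition on all the signs except that of one $\e$ with $j(\e)=j$. So some choice of signs has this property for at least half of $J$. By \eqref{overlap}, for all large $m$,
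\begin{equation}\label{slow}
\psi(\lceil e^{\eta m}\rceil)\ge\frac\alpha{Mm}=\vartheta\,\psi(\phi(m)),\qquad\text{where }\vartheta=\frac\delta{8M}.
\end{equation}

\smallskip\noindent\emph{Step 5.} Write $b_m=\psi(\lceil e^{\eta m}\rceil)>0$, and fix an integer $R>\max\{1,1/\vartheta\}$. For large $m$ we have $\phi(Rm)\le e^{\eta m}$, so \eqref{slow} gives $b_{Rm}\ge\vartheta b_m$. Also $b_m\le C_1/m$ for large $m$, by \eqref{decay}. Thus, for a fixed large $m$ and all $i\ge1$,
\[
\vartheta^ib_m\le b_{R^im}\le\frac{C_1}{R^im}.
\]
This contradicts $R\vartheta>1$. \qed

\section{Examples}

In this section $G=\ST$. The two examples below complete the proof of Theorem \ref{th2}.

\subsection{Fej\'er kernels and the constant 2}\label{fejer}

Let $F_N$ be the Fej\'er kernel of degree $N$, and let $w=F_N/(N+1)$. Then $0\le w\le1=w(0)$ and $0\le\hat w\le1/(N+1)$. Let $N'>N$, let $A$ be a set of $n$ integers greater than $N'$, and put
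\[
f=-2w+\frac2{N+1}\sum_{l\in A}e^{ilx}.
\]
The set $A$ is greedy for $f$, and $\sigma_m(f)\le\|f+1\|_\infty\le1+2n/(N+1)$. Convolution with $F_{N'}$ is a contraction that annihilates $\cT(A)$. Hence $d_\infty(f,A)\ge2\|F_{N'}*w\|_\infty$. Letting first $N'\to\infty$ and then $N\to\infty$, we obtain $\Lch_{m,n}\ge2$.

\subsection{Averages of Riesz products}

Let $M=\lfloor m/2\rfloor$, and let $J\le M$ be a positive integer. We show that
\begin{equation}\label{low}
\Lch_{m,n}\ge\frac{\sqrt{M/J}-3}{54}\qquad\text{whenever }n\le(4M/J)^{J+1}.
\end{equation}

By \eqref{bern} and the Hahn--Banach theorem, there is a measure $\nu$ on $[-\sqrt J,\sqrt J]$ with $\|\nu\|\le3\sqrt J$ such that $\int P\,d\nu=P'(0)$ whenever $\deg P\le3J$. Put
\[
d\mu(s)=\Big(1-\frac{s^2}{2J}\Big)^J\,d\nu(s).
\]
Then $\int e^{s^2/2}\,d|\mu|\le3\sqrt J$. For $0\le l\le J$, the moment $\int s^l\,d\mu$ equals $1$ if $l=1$ and $0$ otherwise. Define
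\[
y(x)=\int\prod_{q=1}^M\Big(1+\frac{is}{\sqrt M}\cos3^qx\Big)\,d\mu(s).
\]
The product has modulus at most $e^{s^2/2}$, so $\|y\|_\infty\le3\sqrt J$.

The frequencies $\sum_q\e_q3^q$, with $\e_q\in\{-1,0,1\}$, are distinct. If exactly $l$ of the $\e_q$ are nonzero, the corresponding coefficient of $y$ is $\big(i/(2\sqrt M)\big)^l\int s^l\,d\mu$. Let $B=\{\pm3^q:1\le q\le M\}$. Then $|B|\le m$ and $P_By(0)=i\sqrt M$. Outside $B$ we have
\[
|\hat y|\le\delta:=3\sqrt J\,\Big(\frac J{4M}\Big)^{(J+1)/2}.
\]

Let $A$ be a set of $n$ consecutive integers greater than $2\cdot3^{M+1}$. By the Rudin--Shapiro construction \cite{Ru}, there is $Q\in\cT(A)$ with coefficients $\pm1$ and $\|Q\|_\infty\le5\sqrt n$. Put
\[
f=y-P_By+\delta Q .
\]
The set $A$ is greedy for $f$, and our assumption on $n$ gives
\[
\sigma_m(f)\le\|y\|_\infty+5\delta\sqrt n\le18\sqrt J .
\]
The de la Vall\'ee-Poussin operator of order $3^{M+1}$ has norm at most $3$, fixes $y-P_By$ and annihilates $\cT(A)$. Thus
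\[
d_\infty(f,A)\ge\tfrac13\|y-P_By\|_\infty\ge\tfrac13\big(\sqrt M-3\sqrt J\big),
\]
and \eqref{low} follows.

It remains to choose $J$. We use the notation \eqref{notation}. If $u$ is bounded by an absolute constant, the lower bound in \eqref{exact} follows from \S\ref{fejer}, so we may assume that $u$ is large. Since $n\ge m\ge2$, we have $\ell\le3\log m$ and hence $H\ge1/3$. Take $J=\lceil H\rceil\le4H$. As $M\ge m/3$, for large $u$ we get
\[
\frac{4M}J\ge\frac{u\ell}3\ge2+u .
\]
In particular $J\le M$, and $(4M/J)^{J+1}\ge(2+u)^H=n$. Therefore \eqref{low} gives $\Lch_{m,n}\gtrsim\sqrt{u\ell}$, which is the lower bound in \eqref{exact}. \qed

\end{document}
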